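\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{exrule}{Exchange Rule}
\newtheorem{redrule}{Reduction Rule}
\newcommand{\fas}{\mathtt{fas}}
\newcommand{\out}{\mathtt{out}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}

\title{\bf An $o(k)$-Vertex Kernel for Feedback Arc Set in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feedback arc set problem in tournaments asks whether the vertices of a
tournament can be ordered so that at most $k$ arcs point backward. Bessy et
al.\ [J. Comput. System Sci., 77:1071--1078] gave a kernel with
$(2+\delta)k$ vertices for every $\delta>0$. Several basic graph problems
have kernels with about $2k$ vertices, and Li, Wang, Chen, and Cao pointed to
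this bound as a general barrier. We show that for this problem no positive
constant is a barrier: it has a kernel with $O(k/\log\log\log k)$ vertices,
and the parameter does not increase. The algorithm starts from an approximate
ordering, performs local exchanges of arcs, and then replaces a long stretch
of the ordering by a shorter one. It also recovers optimal orderings, and
among kernels that do so, $O(k^{1-\delta})$ vertices are impossible unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{abstract}

\section{Introduction}
A \emph{tournament} is a directed graph with exactly one arc between every two
vertices. In an ordering of its vertices, an arc is \emph{backward} if its
head precedes its tail. The smallest possible number of backward arcs of a
tournament $T$ is denoted by $\fas(T)$, and an ordering that attains it is
\emph{optimal}. Finding one is the standard way to turn inconsistent pairwise
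comparisons into a ranking. The problem \emph{feedback arc set in
tournaments}, or $k$-FAST, asks whether $\fas(T)\le k$. It is NP-hard
\cite{alon,cty,conitzer}, and it is a textbook example in parameterized
algorithms.

A \emph{kernelization algorithm} transforms an instance $(T,k)$ in polynomial
time into an equivalent instance $(T',k')$ of bounded size. We use the strict
form of this notion, in which $k'\le k$ and the number of vertices of $T'$ is
bounded in terms of $k'$. Much work has gone into lowering such bounds, and
it has repeatedly arrived at $2k$. This happened for vertex cover
\cite{ckj}, for cluster editing \cite{cm,cc}, and for maximum internal
spanning tree \cite{lwcc}. In proving the last of these results, Li, Wang,
Chen, and Cao observed that $2k$-vertex kernels were accumulating and that
none had been improved, and they questioned whether improvement is possible.
The history of $k$-FAST follows the same pattern (Table~\ref{tab}). To our
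knowledge, the $(2+\delta)k$-vertex kernel of Bessy et al.~\cite{bessy}, from
2009, is the smallest known. We show that the number of vertices need not
even be linear.

\begin{theorem}\label{thm:kernel}
The $k$-FAST problem has a kernel with $O(k/\log\log\log k)$ vertices.
\end{theorem}

\begin{table}[h]
\caption{Kernels for feedback arc set in tournaments.}\label{tab}
\medskip\centering
\begin{tabular}{l l l}
\toprule
Vertices & Reference & Remark\\
\midrule
$O(k^2)$ & Dom et al.~\cite{dom}, Alon et al.~\cite{als} & \\
$(2+\delta)k$ & Bessy et al.~\cite{bessy} & \emph{uses an approximation scheme}\\
$4k$ & Paul et al.~\cite{ppt} & \emph{combinatorial}\\
$O(k/\log\log\log k)$ & This paper & \\
\bottomrule
\end{tabular}
\end{table}

As in \cite{lwcc}, the kernel comes from a stronger statement in which the
parameter does not appear.

\begin{theorem}\label{thm:main}
There are constants $\alpha>0$ and $n_0$ with the following property. Given a
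tournament $T$ on $n\ge n_0$ vertices, we can in polynomial time either
correctly report that $\fas(T)\ge\alpha n\log\log\log n$, or find a
tournament $T'$ with fewer vertices and an integer $s\ge0$ such that
$\fas(T)=\fas(T')+s$. In the second case, any optimal ordering of $T'$ can be
turned into one of $T$ in polynomial time.
\end{theorem}

The earlier linear kernels certify that certain arcs may be reversed by
packing arc-disjoint triangles, and they find such a packing when vertices
outnumber backward arcs. We have to reduce tournaments in which an average
vertex meets an unbounded number of backward arcs. We first show that at most
positions of an approximate ordering, only a small known set of vertices can
change sides in an optimal ordering. The stretch between two such positions
affects the rest of the tournament only through a small table. The entries of
the table can be as large as the stretch is long, and an unweighted
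tournament needs many vertices to express large numbers. We therefore shrink
the entries by exchanging pairs of arcs. Finally we build a short stretch
with the same table, and choose its place so that the optimum does not grow.

We use several known ideas. Feige \cite{feige} and Karpinski and Schudy
\cite{ks} localized optimal orderings to obtain $2^{O(\sqrt k)}n^{O(1)}$-time
algorithms. Lemma~\ref{lem:local} is a version of the displacement bound in
\cite{ks} in which the global term $\sqrt k$ is replaced by a local one.
Replacing a part by another with the same table is the principle of
protrusion replacement \cite{meta}. The ordering in Lemma~\ref{lem:split} is
built as in \cite{ppt}, and the fact that modules can be kept together
appears in \cite{conitzer}. A sublinear-vertex kernel was previously obtained
by Bathie et al.~\cite{bathie} for deleting edges so as to leave one clique
and isolated vertices.

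The exponent of $k$ in Theorem~\ref{thm:kernel} cannot be lowered by kernels
of the same kind. Call a kernelization \emph{constructive} if, whenever
$\fas(T)\le k$, an optimal ordering of $T$ can be computed in polynomial time
from $(T,k)$ and any optimal ordering of $T'$. Ours is constructive.

\begin{theorem}\label{thm:lower}
Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, there is no $\delta>0$ for
which $k$-FAST has a constructive kernel with $O(k^{1-\delta})$ vertices.
\end{theorem}

Our constants are very large, so the improvement is asymptotic only. We also
do not improve the kernels of the other three problems named above. For
vertex cover and maximum internal spanning tree, nontrivial instances have
$k\le n$, so iterating a sublinear kernel would give
$\mathrm{P}=\mathrm{NP}$.

\section{A local exchange procedure}

We write $u\to v$ for an arc, and $\fas(U)$ for $\fas(T[U])$ when
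$U\subseteq V(T)$. Logarithms are binary, and throughout the paper
\[
\eps=10^{-6},\qquad \gamma=\eps/50 .
\]
Two properties of an optimal ordering will be used often. Each of its
intervals is optimal for the subtournament it induces, and moving a single
vertex cannot reduce the number of backward arcs.

Fix a \emph{reference ordering} $\sigma$ of $T$, and name the vertices
$1,\dots,n$ by their positions in it. For $0\le c\le n$, the \emph{cut} $c$
lies between positions $c$ and $c+1$. The \emph{distance} $\dist(v,c)$ is
$v-c$ if $v>c$, and $c+1-v$ otherwise. Let $N_r(c)$ be the set of the at most
$2r$ vertices within distance $r$ of $c$. In another ordering $\pi$, a vertex
$v$ has position $\pi(v)$. It \emph{crosses} $c$ if $v$ and $\pi(v)$ are on
different sides of $c$. Equally many vertices cross $c$ in each direction,
and we denote this number by $f_\pi(c)$.

\begin{definition}
A vertex set $X$ is a \emph{guard} of a cut $c$ if for every $v\notin X$ and
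every $r\ge\dist(v,c)$, at most $\eps r$ backward arcs of $\sigma$ join $v$
to $N_r(c)$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $X$ be a guard of $c$, let $\pi$ be an optimal ordering, and let $r>0$
satisfy $r\ge|X|/\eps$. Then
\begin{enumerate}
\item[(1)] $f_\pi(p)\le r/100$ for every cut $p$ with $|p-c|\le r$; and
\item[(2)] $|\pi(v)-v|\le r/20$ for every $v\in N_r(c)\setminus X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that (2) holds for $r$ if (1) holds for all radii at least $r$.
By symmetry, let $\pi(v)=v+d$ with $d>0$. At least half of the $d$ vertices
that immediately precede $v$ in $\pi$ are in-neighbors of $v$. Of these $d$
vertices, at most $f_\pi(v-1)$ are smaller than $v$, and at most
$f_\pi(v+d-1)$ are at least $v+d$. Every in-neighbor among the others lies in
$N_{r+d}(c)$ and is joined to $v$ by a backward arc of $\sigma$. Hence
$d/2\le(2/100+\eps)(r+d)$, which gives $d\le r/20$.

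Statement (1) is trivial for $r\ge100n$. It thus suffices to prove it for $r$
assuming that it holds for all radii at least $2r$. By the first paragraph,
every $v\notin X$ then satisfies
\begin{equation}\label{eq:move}
|\pi(v)-v|\le\max\{\dist(v,c),2r\}/20 .
\end{equation}
Let $Y$ be the interval of $\pi$ occupying the positions within distance $2r$
of $c$. Then $|Y|\le4r$, and $Y\setminus X\subseteq N_{3r}(c)$ by
\eqref{eq:move}. So $\sigma$ has at most $4r(|X|+3\eps r)\le16\eps r^2$
backward arcs inside $Y$, and by optimality $\pi$ has no more. A pair that is
ordered differently by $\sigma$ and $\pi$ is a backward arc of one of them.
Therefore $Y$ contains at most $32\eps r^2$ such pairs.

Let $|p-c|\le r$, and let $v\notin X$ cross $p$. Both $v$ and $\pi(v)$ are
within distance $r+|\pi(v)-v|$ of $c$. By \eqref{eq:move} this is at most
$2r$, so $v\in Y$. Two vertices that cross $p$ in opposite directions are
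ordered differently by $\sigma$ and $\pi$. Hence
$f_\pi(p)\le|X|+\sqrt{32\eps}\,r\le r/100$.
\end{proof}

Small guards are easy to find. Let $K$ be the number of backward arcs of
$\sigma$, and $\deg(v)$ the number of those incident to $v$. The set
\[
X(c)=\{v:\dist(v,c)\le4(\deg(v)+1)/\eps\}
\]
is a guard of $c$, and it remains one if every degree grows by at most one.
Writing $\beta(c)=|X(c)|$, we have
\begin{equation}\label{eq:mass}
\sum_c\beta(c)\le8(2K+n)/\eps .
\end{equation}

From now on $T$ has $n\ge n_0$ vertices, and
\[
w=\lfloor10^{-8}\log\log\log n\rfloor,\qquad q=6w/\eps .
\]
The \emph{scales} are the numbers $H=2^j\cdot5q/\eps$ with $0\le j\le64^q$.
The \emph{length} of a scale $H$ is $L=32^qH^2$. Since
$64^q\le(\log\log n)^{0.36}$, we can choose $n_0$ so that
$w\ge32/(\gamma\eps)$, and $L+q\le\log n\le\gamma n/2$ for every scale.

\begin{definition}
A \emph{stretch} of scale $H$ is a pair of cuts $c_1$ and $c_2=c_1+L$ such
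that $\beta(c_1),\beta(c_2)\le w$, and $\beta(p)\le\eps H$ whenever
$c_1\le p\le c_2$. Its \emph{boundary} is
\[
B=X(c_1)\cup X(c_2)\cup N_{w/\eps}(c_1)\cup N_{w/\eps}(c_2).
\]
The vertices outside $B$ that lie before $c_1$, between the two cuts, and
after $c_2$ form the sets $A$, $I$, and $C$ respectively.
\end{definition}

Note that $|B|\le q$. For $b\in B$ and a cut $p$, let $g_b(p)$ be the number
of backward arcs between $b$ and $V(T)\setminus B$ when $b$ is moved to the
cut $p$ of $\sigma$. As $p$ advances over a vertex outside $B$, this number
rises by one at an out-neighbor of $b$ and falls by one at an in-neighbor.
Define the \emph{height} $h_b(p)$ and the radius $r(p)$ by
\[
h_b(p)=g_b(p)-\min_{c_1\le p'\le c_2}g_b(p'),\qquad
r(p)=\max\{H,\;c_1-p,\;p-c_2\}.
\]

\begin{lemma}\label{lem:stretch}
For every stretch and every optimal ordering $\pi$, no vertex outside $B$
crosses $c_1$ or $c_2$, and every $b\in B$ satisfies
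$h_b(\pi(b))\le r(\pi(b))/20$.
\end{lemma}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:local}(2) at $c_i$ with
$r=\dist(v,c_i)>w/\eps$. For the second, Lemma~\ref{lem:local}(1), applied at
the nearest cut in $[c_1,c_2]$, gives $f_\pi(p)\le r(p)/100$ for every cut
$p$. Let $p=\pi(b)$, and take $p'\in[c_1,c_2]$ with $h_b(p')=0$. In $\pi$,
the vertex $b$ meets at least $g_b(p)-2f_\pi(p)$ backward arcs. If it were
moved to the cut $p'$ of $\pi$, it would meet at most $g_b(p')+2f_\pi(p')+q$.
Since $q\le H/100$, optimality yields
$h_b(p)\le2f_\pi(p)+2f_\pi(p')+q\le r(p)/20$.
\end{proof}

The heights at $c_1$ and $c_2$ will be entries of our table. The following
rule lowers them. It works in a zone that $b$ never occupies, where only the
total number of its in-neighbors matters.

\begin{exrule}
Suppose that a boundary vertex $b$ of a stretch has $h_b(c_2)\ge10H$ and has
an in-neighbor in $C$. Let $y$ be the first such in-neighbor, and let $p_0$
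be the last cut in $[c_1,c_2]$ with $h_b(p_0)=5H$. Choose an out-neighbor
$x\in I\setminus X(p_0)$ of $b$ with $x>p_0+H$. Reverse the arcs $b\to x$ and
$y\to b$.

Proceed symmetrically if $h_b(c_1)\ge10H$ and $b$ has an out-neighbor in $A$.
\end{exrule}

The vertex $x$ exists because $b$ has at least $5H$ out-neighbors in $I$
after $p_0$. The two forms of the rule are interchanged by reversing $\sigma$
and all arcs, so we analyze only the first.

\begin{lemma}\label{lem:exchange}
The Exchange Rule changes neither $\fas(T)$ nor the set of optimal orderings,
and it does not increase $K$.
\end{lemma}
\begin{proof}
In an ordering in which $b$ is not between $x$ and $y$, exactly one of the
two arcs is backward, both before and after the exchange. If $x<b<y$, then
both arcs turn from backward to forward in $\sigma$. Thus $K$ does not
increase, and no degree grows by more than one. The old sets $X(c)$ remain
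guards, so the proof of Lemma~\ref{lem:stretch} applies to the new tournament
with the same set $B$. The exchange lowers $h_b(p)$ by two for $x\le p<y$,
and leaves it unchanged elsewhere.

Let $\pi$ be optimal for either tournament. It suffices to show that $b$ is
not between $x$ and $y$ in $\pi$, as then $\pi$ has the same cost in both.
Neither $x$ nor $y$ crosses $c_2$. Applying Lemma~\ref{lem:local}(2) to $x$
at $p_0$ and to $y$ at $c_2$, we get
\[
p_0<\pi(x)\le c_2<\pi(y)\le y+r(y)/20 .
\]
Consider a cut $p$ with $p_0<p\le y+r(y)/20$. If $p\le c_2$, the old height
at $p$ is at least $5H=5r(p)$. If $p>c_2$, then among the vertices
$c_2+1,\dots,p$ at most $q$ belong to $B$, and at most $r(p)/20+1$ of the
others are in-neighbors of $b$. The old height is then at least
\[
10H+(p-c_2)-q-2\bigl(r(p)/20+1\bigr)\ge r(p)/2+2 .
\]
In both cases the height is at least $r(p)/2$ in both tournaments. By
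Lemma~\ref{lem:stretch}, $\pi(b)\ne p$.
\end{proof}

Call a tournament \emph{flat}, with respect to $\sigma$, if the Exchange Rule
applies to none of its stretches. We keep $\sigma$ fixed and recompute the
stretches after each exchange. An exchange increases $\sum_{u\to v}(v-u)$ by
$2(y-x)$, and this sum lies between $-n^3$ and $n^3$. This proves the
following.

\begin{theorem}\label{thm:flat}
A tournament can be made flat in polynomial time without changing $\fas(T)$
or the optimal orderings, and without increasing $K$.
\end{theorem}

\section{The kernelization algorithm}

The replacement for a stretch will have backward arcs of its own. To keep the
parameter from growing, we must remove at least as many. Our first rule
ensures that there are enough of them. A vertex is \emph{affected} by an
ordering if it is incident to a backward arc.

\begin{lemma}\label{lem:split}
In polynomial time we can either conclude that every ordering affects at
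least $5\gamma n$ vertices, or find a vertex $z$ that is affected by no
optimal ordering.
\end{lemma}
\begin{proof}
Form the undirected graph whose edges are the arcs lying in directed
triangles. The vertices affected by an ordering form a vertex cover of this
graph, because they include two vertices of every directed triangle. Compute
a vertex cover $U$ of at most twice the minimum size. If
$|U|\ge\eps n/5=10\gamma n$, we have the first outcome. Assume that
$|U|<\eps n/5$.

No directed triangle has two vertices outside $U$. So $T-U$ is acyclic, and
it stays acyclic when any one vertex of $U$ is added. Order $T-U$ without
backward arcs, and insert each vertex of $U$ where it has no backward arc to
or from $T-U$. For this proof, use the result as the reference ordering. All
its backward arcs lie inside $U$.

Call a cut $c$ \emph{bad} if $|U\cap N_r(c)|>\eps r$ for some positive
integer $r$, and fix such a radius for every bad cut. Repeatedly select a
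remaining bad cut of largest radius $r$, and discard the at most $5r$ cuts
within $2r$ of it. The selected sets $N_r(c)$ are disjoint, so there are at
most $5|U|/\eps<n$ bad cuts. Take a cut $c<n$ that is not bad. The empty set
is a guard of $c$, and $z=c+1$ is not in $U$. Lemma~\ref{lem:local}(1) with
$r=1$ gives $f_\pi(c)=f_\pi(c+1)=0$ for every optimal $\pi$. Hence $z$ has
the same predecessors in $\pi$ as in the reference ordering, and it is not
affected.
\end{proof}

\begin{redrule}\label{rule:split}
If Lemma~\ref{lem:split} finds a vertex $z$, let $s$ be the number of arcs
from out-neighbors of $z$ to in-neighbors of $z$. Reverse these arcs, delete
$z$, and decrease the parameter by $s$.
\end{redrule}

An optimal ordering of $T$ consists of an optimal ordering of the
in-neighbors of $z$, then $z$, and then an optimal ordering of its
out-neighbors. So the rule lowers $\fas$ by exactly $s$. An optimal ordering
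of the new tournament restricts to optimal orderings of both sides, and hence
gives one of $T$.

We next describe how a stretch interacts with the rest of the tournament. For
a partition $\cB=(B_1,B_2,B_3)$ of its boundary into three possibly empty
sets, consider the sequence $A\cup B_1$, $B_2$, $C\cup B_3$. Let $\out(\cB)$
be $\fas(A\cup B_1)+\fas(C\cup B_3)$ plus the number of arcs that have an end
in $B$ and go from a later set of this sequence to an earlier one. This
quantity does not involve $I$, and the algorithm never computes it. Put
$E=4qH$.

\begin{lemma}\label{lem:table}
Given a stretch of a flat tournament $T$, we can compute in polynomial time
an integer $\kappa$, and integers $\lambda_b,\rho_b$ $(b\in B)$ and $\psi(S)$
$(S\subseteq B)$ of absolute value at most $E$, such that all $\lambda_b$ are
even, all $\rho_b$ have the same parity, and
$\fas(T)=\kappa+\min_\cB\Phi(\cB)$, where
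\[
\Phi(\cB)=\out(\cB)+\sum_{b\in B_1}\lambda_b+\psi(B_2)+\sum_{b\in B_3}\rho_b .
\]
If $\cB$ minimizes $\Phi$, then concatenating optimal orderings of
$A\cup B_1$, $I\cup B_2$, and $C\cup B_3$ gives an optimal ordering of $T$.
\end{lemma}
\begin{proof}
Let $\mu_b$ be the least number of backward arcs between $b$ and $I$ when $b$
is moved to a cut in $[c_1,c_2]$. We start with
\[
\lambda_b=h_b(c_1),\qquad \rho_b=h_b(c_2),\qquad
\psi(S)=\fas(I\cup S)-\fas(I)-\sum_{b\in S}\mu_b .
\]
As $|I\cup B|\le\log n$, dynamic programming over subsets computes $\psi$ in
polynomial time. The vertex $b$ has $\mu_b+\lambda_b$ in-neighbors and
$\mu_b+\rho_b$ out-neighbors in $I$; in particular,
$\lambda_b+\rho_b\equiv|I|\pmod2$. Let $\kappa$ be
$\fas(I)+\sum_{b\in B}\mu_b$ plus the number of arcs from a later to an
earlier set of the sequence $A,I,C$. For every $\cB$, the concatenation in
the statement has exactly $\kappa+\Phi(\cB)$ backward arcs. By
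Lemma~\ref{lem:stretch}, every optimal ordering is such a concatenation. It
remains to obtain the bounds and the parities.

We claim that $|\psi(S)|\le qH$. Give $T[I\cup S]$ the reference ordering
induced by $\sigma$. Each of its cuts splits $I$ in the same way as some cut
$p\in[c_1,c_2]$, and has distance at least $\dist(v,p)-q$ from every
$v\in I$. This is at least $\dist(v,p)/2$ when $v\notin N_{2q}(p)$. So the
vertices of $I\cup S$ that lie in $X(p)\cup N_{2q}(p)\cup S$ form a guard, of
size at most $\eps H+5q\le2\eps H$. By Lemma~\ref{lem:local}(1) with $r=2H$,
each prefix of an optimal ordering of $I\cup S$ differs from the reference
prefix of the same size in at most $H/25$ vertices. In such an ordering every
$b\in S$ therefore has at least $\mu_b-H/25$ backward arcs to or from $I$,
which gives $\psi(S)\ge-qH/25$. The same bound on prefixes for $S=\emptyset$
shows that each $b$ can be inserted into an optimal ordering of $I$ with at
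most $\mu_b+H/25$ such arcs. Thus $\psi(S)\le qH/25+q^2$, and the claim
follows.

Now lower each $\lambda_b$ and each $\rho_b$ that exceeds $3qH+1$ to $3qH$ or
$3qH+1$, keeping its parity. Suppose that $\rho_b$ was lowered. Then
$h_b(c_2)\ge10H$, and since $T$ is flat, $b$ has no in-neighbor in $C$.
Transferring $b$ from $B_3$ to $B_2$ increases $\out$ by at most $q$ and
$\psi$ by at most $2qH$, and it removes a term that is at least $3qH$. So no
minimizer of the old or the new function has $b\in B_3$. The same reasoning
applies to $\lambda_b$ and $B_1$. The minimum and the minimizers are
therefore unchanged.

Finally, for each $b$ with $\lambda_b$ odd, add one to $\lambda_b$, to
$\rho_b$, and to $\psi(S)$ for all $S\ni b$, and subtract one from $\kappa$.
This leaves $\kappa+\Phi$ unchanged and gives the required parities. All
entries have absolute value at most $E$.
\end{proof}

Every table of this form is realized by a tournament whose size is linear in
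the magnitude of the entries.

\begin{lemma}\label{lem:gadget}
Given the output of Lemma~\ref{lem:table}, we can compute in polynomial time
an integer $\kappa'$ and a tournament $T'$ on $A\cup B\cup C\cup J$, where
$J$ is a set of at most $5^qH-q$ new vertices, such that
\begin{enumerate}
\item[(1)] $T'$ agrees with $T$ on $A\cup B$ and on $B\cup C$, and all arcs
between different sets of the sequence $A,J,C$ point forward; and
\item[(2)] $\fas(T')=\kappa'+\min_\cB\Phi(\cB)$.
\end{enumerate}
From an optimal ordering of $T'$ we can find in polynomial time a minimizer
$\cB$ of $\Phi$ and optimal orderings of $A\cup B_1$ and $C\cup B_3$.
\end{lemma}
\begin{proof}
The set $J$ consists of \emph{sensors}, which detect the set $B_2$, and
\emph{walls}, which confine the sensors and the boundary to prescribed
places.

\emph{Sensors.} Let $S_1,\dots,S_m$ be the subsets of $B$, so $m\le2^q$. For
each $j$ create an acyclic set $Z_j$ of
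\[
|Z_j|=E+\fas(S_j)-\psi(S_j)\le3E
\]
sensors. Direct all arcs from $Z_j$ to $Z_i$ for $i<j$, from $S_j$ to $Z_j$,
and from $Z_j$ to $B\setminus S_j$. Put $e_j=\sum_{i<j}|Z_i|$. For $b\in B$,
let $d_b$ be the number of its in-neighbors minus the number of its
out-neighbors among the sensors. All $d_b$ have the same parity. The sensors
and the vertices of $B$ are called \emph{mobile}; there are at most $4mE$ of
them.

\emph{Prices.} There are \emph{rooms} numbered $-m-1,\dots,m+1$. The rooms
\emph{allowed} for $b\in B$ are $-m-1$, $0$, and $m+1$, and those allowed for
$z\in Z_j$ are $-j$ and $j$. Each mobile vertex $v$ gets an integer price
$u_v(i)$ for each room $i$, such that
\begin{align}
u_b(-m-1)-u_b(0)&=\lambda_b-d_b,\qquad u_b(m+1)-u_b(0)=\rho_b
 &&(b\in B),\label{eq:priceb}\\
u_z(j)-u_z(-j)&=|S_j|-1-e_j &&(z\in Z_j).\label{eq:pricez}
\end{align}
Set $u_b(0)=0$ and $u_z(-j)=0$. This determines the prices of allowed rooms.
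They have absolute value at most $5mE$, and those of any one room have the
same parity. Give every other pair $(v,i)$ the price $10mE$ or $10mE+1$, so
that all prices of each room have the same parity.

\emph{Walls.} Between rooms $i$ and $i+1$ put an acyclic set, whose acyclic
ordering consists of three consecutive parts $W^+,W^0,W^-$. Let
$|W^+|=|W^-|=21mE$. Direct all arcs from mobile vertices to $W^+$, and from
$W^-$ to mobile vertices. The differences $u_v(i+1)-u_v(i)$ have a common
parity and absolute value at most $16mE$. Let $|W^0|$ be $16mE$ or $16mE+1$,
whichever has that parity. Orient the arcs between $v$ and $W^0$ so that the
out-neighbors of $v$ in $W^0$ outnumber its in-neighbors by exactly
$u_v(i+1)-u_v(i)$, treating all vertices of each $Z_j$ alike. Arcs between
different walls point forward, and the remaining arcs are given by (1). There
are at most $4m$ walls, each of size at most $59mE$. Hence
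$|J|\le239m^2E\le5^qH-q$.

Call an ordering \emph{tidy} if the walls are intervals, in their intended
order and without internal backward arcs; $A$ lies in the first room and $C$
in the last; every mobile vertex lies in an allowed room; and each $Z_j$ is
an interval. We claim that an optimal ordering of $T'$ can be turned into a
tidy optimal ordering.

Each of the sets $W^+$, $W^-$, and $Z_j$ is a module: its vertices have the
same arcs to the outside. Move all vertices of a module, in their present
order, to the place of the one that has the fewest backward arcs to and from
the outside. This does not increase the cost, and it does not break up a
module treated earlier. So we may assume that all these modules are
intervals.

Let $M$ be one of the sets $W^+$ or $W^-$. Suppose that a nonmobile vertex
intended to precede $M$ comes after it. Move the first such vertex to just
before $M$. It gains $|M|$ arcs, and it can lose only arcs to mobile
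vertices, which contradicts optimality. Symmetrically, no nonmobile vertex
intended to follow $M$ comes before it. Thus only $W^0$ and mobile vertices
lie between the parts $W^+$ and $W^-$ of a wall. A mobile vertex there would
gain at least $|W^+|-|W^0|-4mE>0$ by moving to just before $W^+$. Hence the
walls are intervals, and by optimality they contain no backward arcs. A
mobile vertex $v$ in room $i$ now has $u_v(i)$ backward arcs to and from the
walls, up to an additive constant that depends only on $v$. If the room is
not allowed, move $v$ to an allowed room other than the first and the last.
This saves at least $5mE$ in price, loses at most $4mE$ arcs to mobile
vertices, and creates no backward arc at $A$ or $C$. This is again a
contradiction, and the claim is proved.

It remains to find the best tidy ordering that puts given sets $B_1,B_2,B_3$
in rooms $-m-1,0,m+1$. First put each $Z_j$ in room $-j$, and order every
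room optimally. By \eqref{eq:priceb}, the cost is
\[
\kappa_0+\out(\cB)+\sum_{b\in B_1}\lambda_b+\fas(B_2)+\sum_{b\in B_3}\rho_b ,
\]
where $\kappa_0$ is the number of backward arcs incident to $J$ in the case
$B_2=B$. Moving $Z_j$ to room $j$ takes it past $B_2$, past the walls in
between, and past exactly those $Z_i$ with $i<j$, whichever allowed rooms the
other sensors occupy. By \eqref{eq:pricez}, the change in cost for each
vertex of $Z_j$ is
\[
|B_2\setminus S_j|-|B_2\cap S_j|+\bigl(|S_j|-1-e_j\bigr)+e_j
=|B_2\mathbin{\triangle}S_j|-1 .
\]
So the move is profitable only when $S_j=B_2$, and then it saves
$E+\fas(B_2)-\psi(B_2)$. The best cost is $\kappa_0-E+\Phi(\cB)$. This proves
(2) with $\kappa'=\kappa_0-E$. A tidy optimal ordering displays a minimizer
$\cB$, and its first and last rooms are the required orderings.
\end{proof}

\begin{redrule}\label{rule:replace}
Let $T$ be flat. If for some stretch the tournament $T'$ of
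Lemma~\ref{lem:gadget} has $s=\kappa-\kappa'\ge0$, replace $T$ by $T'$ and
decrease the parameter by $s$.
\end{redrule}

By Lemmas~\ref{lem:table} and~\ref{lem:gadget}, $\fas(T)=\fas(T')+s$, and an
optimal ordering of $T'$ yields one of $T$. The number of vertices decreases,
since $|I|\ge32^qH^2-q>|J|$. The last lemma shows that a suitable stretch
exists. No single scale need contain one, but each scale that fails uses up a
fixed part of the sum in \eqref{eq:mass}.

\begin{lemma}\label{lem:exists}
Let $T$ be flat with $K\le\gamma\eps wn/64$, and suppose that every ordering
affects at least $5\gamma n$ vertices. Then Reduction
Rule~\ref{rule:replace} is applicable.
\end{lemma}
\begin{proof}
Fix an optimal ordering $\pi$. A \emph{window} of a given scale is a pair of
cuts $c_1$ and $c_2=c_1+L$. It is \emph{costly} if $\pi$ affects at least
$\gamma L$ of the vertices $c_1+1,\dots,c_2$.

Suppose first that some costly window is a stretch. Deleting $I$ from $\pi$
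removes at least $(\gamma L-q)/2$ backward arcs. Insert $J$ after all
vertices of $A$ and before all vertices of $C$, which is possible by
Lemma~\ref{lem:stretch}. The result is an ordering of $T'$, and its new
backward arcs lie inside $J\cup B$. Hence
\[
s=\fas(T)-\fas(T')\ge(\gamma\,32^qH^2-q)/2-25^qH^2\ge0 ,
\]
and the rule applies.

Suppose then, for contradiction, that no costly window of any scale is a
stretch. By \eqref{eq:mass} and $w\ge32/(\gamma\eps)$,
\begin{equation}\label{eq:budget}
\sum_c\beta(c)\le\gamma wn/2 .
\end{equation}
Fix a scale $H$, put $t=\eps H$, and call a cut $p$ a \emph{peak} if
$\beta(p)>t$. All but $2L\le\gamma n$ vertices lie in exactly $L$ windows. So
the at most $n$ windows contain affected vertices at least $4\gamma nL$ times
in total, and at least $3\gamma n$ windows are costly. By \eqref{eq:budget},
at most $\gamma n$ windows have an end $c_i$ with $\beta(c_i)>w$. Hence at
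least $2\gamma n$ windows contain a peak. At most $4L$ windows contain a cut
within $L$ of a given cut, so we can greedily select $\gamma n/(2L)$ or more
peaks that are pairwise more than $L$ apart.

For a peak $p$, more than $t/2$ vertices of $X(p)$ lie on one side of it, say
after it. For $0\le i\le t/4$, at least $t/4$ of them lie after the cut
$p+i$, and these belong to $X(p+i)$. Different selected peaks give different
cuts, so
\[
|\{c:\beta(c)\ge t/4\}|\ge\frac{\gamma nt}{8L}.
\]
The intervals $(t/8,t/4]$ of different scales are disjoint. Therefore
\begin{align*}
\sum_c\beta(c)&=\int_0^\infty|\{c:\beta(c)\ge x\}|\,dx
\ \ge\ \sum_H\frac t8\cdot\frac{\gamma nt}{8L}\\
&\ge64^q\cdot\frac{\gamma\eps^2n}{64\cdot32^q}
&&(\text{because }t^2/L=\eps^2/32^q)\\
&>\gamma wn/2&&(\text{because }q=6w/\eps),
\end{align*}
which contradicts \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
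Let $\sigma$ list the vertices by nondecreasing in-degree. Coppersmith,
Fleischer, and Rudra \cite{cfr} proved that this ordering has
$K\le5\,\fas(T)$ backward arcs. If $K>\gamma\eps wn/64$, we have the first
outcome, for a suitable constant $\alpha$. Otherwise make $T$ flat by
Theorem~\ref{thm:flat}, and then run Lemma~\ref{lem:split}. If it finds a
vertex, apply Reduction Rule~\ref{rule:split}. If it does not, Reduction
Rule~\ref{rule:replace} is applicable by Lemma~\ref{lem:exists}, and we find
an application by trying all stretches. We have shown that each of these
steps allows optimal orderings to be recovered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply Theorem~\ref{thm:main} repeatedly, subtracting each $s$ from the
parameter. After at most $n$ rounds we have an equivalent instance $(T',k')$
with $k'\le k$, whose number $n'$ of vertices satisfies $n'<n_0$ or
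$\fas(T')\ge\alpha n'\log\log\log n'$. If $k'<0$, or if $n'\ge n_0$ and this
lower bound exceeds $k'$, return a fixed NO instance. Otherwise return
$(T',k')$. Its size is bounded by a constant or satisfies
$n'\log\log\log n'\le k'/\alpha$, so $n'=O(k'/\log\log\log k')$.
\end{proof}

\section{The lower bound}

A constructive kernel with few vertices would let us guess the solutions of
many instances at once. This way of limiting constructive compression is due
to Drucker, Nederlof, and Santhanam \cite{dns}. It rests on the following
direct product theorem.

\begin{theorem}[Drucker \cite{drucker}]\label{thm:drucker}
Let $F$ be a Boolean function that is not in
$\mathrm{NP/poly}\cap\mathrm{coNP/poly}$, and let $100\le t(N)\le N^{O(1)}$.
For every family of polynomial-size probabilistic circuits, there are
infinitely many $N$ and inputs $x_1,\dots,x_{t(N)}\in\{0,1\}^N$ on which the
circuit outputs $(F(x_1),\dots,F(x_{t(N)}))$ with probability at most
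$2^{-\Omega(t(N))}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such a kernel exists, where we may assume $\delta<1$. Let $F$ be
satisfiability. Since $k$-FAST is NP-hard, each input $x_i$ of length $N$
translates in polynomial time into an equivalent instance $(T_i,k_i)$ with at
most $\ell$ vertices, where $\ell\ge N+100$ is polynomial in $N$. Put
$t=\ell^{\lceil4/\delta\rceil}$.

Given $x_1,\dots,x_t$, form $T$ from $T_1,\dots,T_t$ by directing all arcs
from $T_i$ to $T_j$ for $i<j$, and let $k=t\ell^2\le t^{1+\delta/2}$. Then
$\fas(T)=\sum_i\fas(T_i)\le k$. An optimal ordering of $T$ is optimal on each
$T_i$, so it reveals all the values $F(x_i)$. The kernel of $(T,k)$ has
$O(t^{1-\delta/2})$ vertices. A random ordering of it is therefore optimal
with probability at least $2^{-O(t^{1-\delta/2}\log t)}=2^{-o(t)}$, and in
that event we recover an optimal ordering of $T$ in polynomial time. By
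Theorem~\ref{thm:drucker}, satisfiability is in $\mathrm{coNP/poly}$.
\end{proof}

\end{document}
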